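\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Surfaces with $K^2\geq5$]{Surfaces with $K^2\geq 5$ and bicanonical maps of degree greater than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Let $S$ be a minimal surface of general type with $K_S^2\geq5$ over an algebraically closed field of characteristic $p\neq2$; for $p=3$ suppose that $|2K_S|$ is free. If the bicanonical map has degree greater than 2, then it is a bidouble cover of a smooth del Pezzo surface, and $S$ lies in one of five families. Nothing is assumed about $p_g$, $q$ or the image. In characteristic 2, a bicanonical morphism of degree 4 with $K_S^2\geq5$ forces $p_g>0$, and we construct one with $K_S^2=5$ and singular image.

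\section{Introduction}

Let $S$ be a minimal surface of general type with $K_S^2\geq5$, and let $n$ be the degree of its bicanonical map. Over $\mathbb{C}$ this map is a morphism (see \cite{Re}), and Xiao showed that $n>2$ occurs only in a bounded range of invariants (see \cite{X2}). For $p_g=0$, Mendes Lopes and Pardini proved that $n>2$ forces $n=4$ and $K_S^2=5$ or $6$ (see \cite{M}, \cite{MP2}, \cite{MP4}), and that $K_S^2=6$ gives the Burniat surfaces (see \cite{MP1}). In \cite{MP3} they asked about $K_S^2=5$. Zhang \cite{Z} proved that a complex surface with $p_g=0$, $K_S^2=5$, $n=4$ and smooth bicanonical image is a Burniat surface, and he left one singular image undecided. Shin \cite{Sh} obtained an analogue for $K_S^2=4$ and smooth image. The characterizations in \cite{MP1}, \cite{Z}, \cite{Sh} depend both on $p_g=0$ and on characteristic zero, which suggests the following problem:

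\begin{Problem}
For arbitrary $p_g$ and in arbitrary characteristic, which minimal surfaces of general type with $K^2\geq5$ have $n>2$?
\end{Problem}

We solve the problem in every characteristic other than 2 and 3, and in characteristic 3 for bicanonical morphisms.

\begin{Theorem}\label{A}
Let $S$ be a minimal surface of general type with $K_S^2\geq5$ over an algebraically closed field of characteristic $p\neq2$. If $p=3$, assume that $|2K_S|$ has no base points. Then the bicanonical map has degree greater than 2 if and only if $S$ is one of the following surfaces, described in Section \ref{examples}:
\begin{enumerate}
\item[i)] a Burniat surface with $K^2=5$, $p_g=q=0$;
\item[ii)] a Burniat surface with $K^2=6$, $p_g=q=0$;
\item[iii)] a Catanese surface with $K^2=5$, $p_g=q=1$;
\item[iv)] a free quotient $(C\times C')/\ZZ_2$ with $g(C)=2$, $g(C')=3$, $K^2=8$, $p_g=q=2$, as in Example \ref{product};
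\item[v)] a product of two curves of genus 2, with $K^2=8$, $p_g=q=4$.
\end{enumerate}
In each case the bicanonical map of the canonical model is a $\ZZ_2^2$-cover of a smooth del Pezzo surface of degree $K_S^2$.
\end{Theorem}

\begin{Remark}
The theorem contains the main theorem of \cite{Z}. The five families themselves are known; the assertion is that there are no others. Over $\mathbb{C}$, the part with $p_g>0$ overlaps with the literature on non-birational bicanonical maps and genus 2 fibrations (see \cite{X1}, \cite{X2}, \cite{CCM}, \cite{CM}, \cite{Bo}). We use none of these classifications.
\end{Remark}

In characteristic 2 the surfaces with $p_g=0$ disappear, and Theorem \ref{A} is false:

\begin{Theorem}\label{B}
Let the ground field be algebraically closed of characteristic 2.
\begin{enumerate}
\item[i)] If $S$ is minimal of general type, $K_S^2\geq5$, and the bicanonical map is a morphism of degree 4, then $p_g(S)>0$.
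\item[ii)] There are minimal surfaces of general type with $K^2=5$ and $p_g\geq2$ whose bicanonical map is a morphism of degree 4 onto a quintic del Pezzo surface with one node.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Thus, in any characteristic, a surface with $p_g=0$ and $K^2=5$ has a bicanonical morphism of degree 4 if and only if $p\neq2$ and it is a Burniat surface. We have not been able to remove the freeness hypothesis for $p=3$, and we do not classify the surfaces with $p_g>0$ for $p=2$.
\end{Remark}

Our method differs from that of \cite{MP1} and \cite{Z}. By Casnati and Ekedahl \cite{CE}, the fibers of a quadruple cover are cut out by pencils of conics. For a bicanonical map, the square of the relative dualizing sheaf comes from the base, and this enlarges each pencil to a net without base points. The key step is to show that these nets are spanned by three squares, so that the cover is Galois.

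Section \ref{prel} contains the tools and Section \ref{examples} the five families. In Sections \ref{nets}, \ref{main} and \ref{odd} we study the nets and prove Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{two}.

\textbf{Notations and conventions:} The ground field $\Bbbk$ is algebraically closed of characteristic $p\geq0$, and $\Fr$ is the absolute Frobenius. We put $q=h^1(\OO)$ and write $\equiv$ for linear equivalence. A sheaf is \emph{acyclic} if all its cohomology vanishes. On a normal projective surface, a vector bundle on the smooth locus is identified with its reflexive extension, and Weil divisors have the usual rational intersection numbers. A \emph{del Pezzo surface} may have rational double points; on it we put $H=-K$ and $\deg D=HD$, and a \emph{line} is a curve of degree 1. The bundle $\PP(E)$ parametrizes rank one quotients of $E$.

\section{Preliminaries}\label{prel}

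From now on $S$ is a minimal surface of general type with $d=K_S^2\geq5$. In every characteristic $\chi(\OO_S)\geq1$ (see \cite{GSZ}), so
\begin{equation}\label{P2}
h^0(2K_S)=d+\chi(\OO_S)+h^1(2K_S)\geq d+1.
\end{equation}
If $p\neq2$, then $h^1(2K_S)=h^1(-K_S)=0$ (see \cite[Theorem II.1.7]{E}). For a divisor $\Gamma$ on $S$ we often use that $K_S\Gamma+\Gamma^2$ is even and that $d\,\Gamma^2\leq(K_S\Gamma)^2$.

\begin{Lemma}\label{adj}
Let $A$ be a nef and big divisor on a smooth projective surface $Y$. Assume that $A$ is positive on all $(-1)$-curves and that $(K_Y+A)A\leq0$. Then one of the following holds: $Y$ is rational and $A\equiv-K_Y$; $Y=\PP^2$ and $A$ is a line or a conic; $Y$ is a $\PP^1$-bundle over a curve and $A$ has degree 1 on the fibers.
\end{Lemma}
\begin{proof}
If $K_Y+A$ is nef, it is numerically trivial by the index theorem, and we are in the first case. Otherwise it is negative on a $K_Y$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, which gives the other two cases.
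\end{proof}

The next proof follows the method of Reider \cite{Re} and Shepherd-Barron \cite{SB}.

\begin{Proposition}\label{free}
If $p\neq2,3$, then $|2K_S|$ has no base points.
\end{Proposition}
\begin{proof}
By \cite{Re} we may assume $p\geq5$. Write $K=K_S$. A base point $P$ gives a vector bundle $0\to\OO\to\mathcal{E}\to I_P(K)\to0$ with $c_1^2-4c_2=d-4>0$. By \cite[Theorem 1]{SB}, some Frobenius pull-back of such a bundle is Bogomolov unstable. That is, for some $e\geq0$ and $m=p^e$ there is an exact sequence
$$0\to\OO(mK-B)\to\Fr^{e*}\mathcal{E}\to I_Z(B)\to0$$
with $Z$ finite and $\Delta=mK-2B$ big. Take $e$ minimal. Chern classes give $\Delta^2\geq m^2(d-4)$, hence $K\Delta\geq m\sqrt{d(d-4)}$.

Suppose $e=0$. The map $\OO(K-B)\to I_P(K)$ is non-zero, so we may take $B>0$. We have $2KB<d$ and $KB-1\leq B^2\leq(KB)^2/d$, so $KB\leq1$. By parity $B^2\geq KB$, contrary to the index theorem.

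So $e\geq1$. Put $\mathcal{G}=\Fr^{(e-1)*}\mathcal{E}$. The inclusion $\OO(mK-B)\subset\Fr^*\mathcal{G}\subset S^p\mathcal{G}$ defines a divisor $T\subset\PP(\mathcal{G})$ of degree $p$ over $S$. By minimality of $e$ this subsheaf does not descend to $\mathcal{G}$, so $T$ is integral. If $A$ is the pull-back of $K$, then $A^2=pd$ on $T$, and adjunction gives $K_TA=pd-(p-1)K\Delta$. On a resolution $Y$ of $T$ we get
$$(K_Y+A)A\leq2pd-(p-1)K\Delta<0.$$
The last inequality follows from the bound on $K\Delta$ unless $p=m=d=5$. In that case $K\Delta$ is odd and exceeds 11, so it holds again.

Contract the $A$-trivial $(-1)$-curves and apply Lemma \ref{adj}. Since $A^2\geq25$, we obtain a $\PP^1$-bundle, so $S$ is covered by curves $\Gamma$ with $K\Gamma=1$. A general one has $0\leq\Gamma^2\leq1/d$, which contradicts parity.
\end{proof}

Let $\phi:X\to U$ be a finite flat morphism of degree $n\geq3$, with $U$ smooth and $X$ Gorenstein. Put $\omega=\omega_{X/U}$, so that $\phi_*\omega=(\phi_*\OO_X)^\vee$. Let $\tr:\phi_*\omega\to\OO_U$ be evaluation at 1, and put
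$$E=\ker(\tr)=(\phi_*\OO_X/\OO_U)^\vee .$$

\begin{Proposition}[Casnati--Ekedahl \cite{CE}]\label{CE}
In any characteristic, the map $\phi^*E\to\omega$ is surjective and embeds $X$ in $\PP(E)$. If $n=3$, then $S^2E\cong\phi_*\omega^2$. If $n=4$, then $S^2E\to\phi_*\omega^2$ is surjective, and its kernel has rank 2 and determinant $\det E$. Each fiber of $\phi$ is then the complete intersection of the corresponding pencil of conics.
\end{Proposition}

\begin{Notation}\label{blocks}
Let $\Sigma$ be a del Pezzo surface of degree 5. Its minimal resolution $Y$ is a blow-up of $\PP^2$ at four points, possibly infinitely near. In the usual basis $l,e_1,\dots,e_4$ of $\Pic Y$ put
$$f_i=l-e_i\ \ (i\leq4),\qquad f_5=2l-e_1-e_2-e_3-e_4,\qquad e_{ij}=H-f_i-f_j\ \ (i\neq j).$$
The map $D\mapsto(Df_i)_i$ identifies $\Pic Y$ with the vectors of even sum in $\ZZ^5=\bigoplus\ZZ\delta_i$. It sends $e_{ij}$ to $\delta_i+\delta_j$. The classes of degree 0 and square $-2$ are the $f_j-f_i$, which go to $\delta_i-\delta_j$.

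Hence there is a partition of $\{1,\dots,5\}$ into \emph{blocks} such that the $(-2)$-curves generate the same lattice as the $\delta_i-\delta_j$ with $i,j$ in one block. Let $n_a$ be the size of the block $a$. Then $\Sigma$ is smooth if and only if all $n_a=1$. Summing coordinates over blocks identifies $\Cl\Sigma$ with the vectors $(u_a)$ of even sum. Projecting orthogonally to the $(-2)$-curves, we find on $\Sigma$
$$\sum_a u_a=2\deg D,\qquad DD'=\deg D\deg D'-\sum_a\frac{u_au'_a}{n_a}.$$
The images of $f_i$ and $e_{ij}$ in $\Cl\Sigma$ depend only on the blocks, and we also denote them by $f_a$ and $e_{ab}$. Each $e_{ab}$ is effective by Riemann--Roch, so it is represented by a line. We have
\begin{equation}\label{int}
Df_a=\frac{u_a}{n_a},\qquad e_{ab}^2=1-\frac1{n_a}-\frac1{n_b}\quad(a\neq b).
\end{equation}
A del Pezzo surface of degree $d>5$ becomes one of degree 5 after blowing up $d-5$ general points. Pulling back a Weil divisor to this blow-up does not change its cohomology.
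\end{Notation}

\begin{Lemma}\label{dP}
Let $\Sigma$ be a del Pezzo surface of degree $d\geq5$ with smooth locus $U$.
\begin{enumerate}
\item[i)] $\Cl\Sigma$ is torsion free, and a class is effective if some positive multiple is.
\item[ii)] If $\deg D=0$ and $\chi(\OO_\Sigma(D))=0$, then on the blow-up of degree 5 we have $D\equiv f_a-f_b$ with $a\neq b$. In particular $D\notin2\Cl\Sigma$.
\item[iii)] A blow-up of $\Sigma$ at points of $U$ has a fibration over $\PP^1$ with generic fiber $\PP^1$, for which one exceptional curve is a section. Moreover $U$ has no non-trivial connected finite \'etale covers, and $H^0(U,\Omega^1)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For i) and ii) we may assume $d=5$.

i) The first assertion is clear. For the second, we show that $D$ is effective if and only if $u_a\geq0$ for all $a$, and $u_a\leq\deg D$ whenever $n_a=1$. The classes $f_a$, and $H-f_a$ for $n_a=1$, are sums of lines $e_{bc}$ and are non-negative on all these lines. So they are nef, and the conditions are necessary.

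Conversely, spread each $u_a$ as evenly as possible over its block. This gives a vector in $\ZZ^5$ with entries in $[0,m]$ and sum $2m$, where $m=\deg D$. Subtracting 1 from the two largest entries and using induction, we write it as a sum of vectors $\delta_i+\delta_j$ with $i\neq j$.

ii) The pull-back of $\OO_\Sigma(D)$ to $Y$, modulo torsion, is a line bundle with the same cohomology (see \cite{AV}). It has degree 0, and square $-2$ by Riemann--Roch. Also $a\neq b$, since $\chi(\OO_\Sigma)=1$.

iii) Blow up $d-3\geq2$ general points to get a cubic surface. The planes through one exceptional line cut out a free pencil of conics, and another exceptional line is a section. An \'etale cover of $U$ is trivial along this section, hence on the generic fiber, hence trivial. A 1-form on $U$ restricts to zero on the general fiber, so it comes from a rational form on the base. It restricts to zero on the section, so it is zero.
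\end{proof}

\section{Examples}\label{examples}

Let $p\neq2$ and let $\Sigma$ be a smooth del Pezzo surface. Let $D_1,D_2,D_3$ be smooth divisors such that $D=D_1+D_2+D_3$ is reduced and
\begin{equation}\label{data}
D_1\cap D_2\cap D_3=\emptyset,\qquad D_i\equiv H-2\alpha_i,\qquad\alpha_1+\alpha_2+\alpha_3\equiv0 .
\end{equation}
With $L_i=H+\alpha_i$ these data define a bidouble cover $\phi:X\to\Sigma$ with $\phi_*\OO_X=\OO_\Sigma\oplus\bigoplus\OO_\Sigma(-L_i)$ (see \cite{Cat}). Locally $X$ is obtained by extracting square roots of the equations of two of the $D_i$, so it has at most $A_r$-singularities. We have $2K_X\equiv\phi^*H$, $K_X^2=H^2$ and
$$H^0(2K_X)=H^0(H)\oplus\bigoplus H^0(-\alpha_i),\qquad p_g(X)=\sum h^0(\alpha_i).$$
In the examples below no $-\alpha_i$ is effective. Hence $\phi$ is the bicanonical map, and $p_g=q$ by \eqref{P2}. The moving curves are smooth and irreducible. They are subject only to $D$ being reduced and to \eqref{data}, which hold for a general choice. The surface $S$ is the minimal resolution of $X$.

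\begin{Example}[Burniat surfaces, \cite{Bu}]\label{burniat}
Read $i\in\{1,2,3\}$ modulo 3. On the quintic del Pezzo surface take
$$D_i=e_{i+1,i}+e_{i+1,4}+e_{i+1,5}+m_{i+2},\qquad m_j\in|f_j|.$$
On the sextic obtained by contracting $e_{45}$ take
$$D_i=e_{i+1,4}+e_{i+1,5}+m_{i+2}+m'_{i+2},\qquad m_j,m'_j\in|f_j|.$$
In both cases $\alpha_i=f_{i+1}-f_{i+2}$ and $p_g=0$.
\end{Example}

\begin{Example}[Catanese surfaces, Example 8 in \cite{Cat}; see also \cite{Li}]\label{catanese}
On the quintic del Pezzo surface take $t\in|H-f_5|$, $m_5\in|f_5|$ and
\begin{equation*}
\begin{split}
&D_1=e_{15}+e_{25}+e_{35}+e_{45}+t,\\
&D_2=e_{14}+e_{24}+e_{34}+m_5,\\
&D_3=e_{12}+e_{13}+e_{23}.
\end{split}
\end{equation*}
Here $(\alpha_1,\alpha_2,\alpha_3)=(2f_5-H,\ f_4-f_5,\ e_{45})$ and $p_g=1$. The class $-\alpha_1$ is not effective, since it is negative on the nef class $H-f_5$.
\end{Example}

\begin{Example}\label{product}
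On $\PP^1\times\PP^1$ with rulings $|f|$ and $|g|$, let $D_1$ consist of six members of $|g|$ and $D_2+D_3$ of six members of $|f|$.

If $D_3$ has two components, then $(\alpha_i)=(f-2g,\ g-f,\ g)$ and $p_g=2$. In this case $X=(C\times C')/\ZZ_2$, where $\ZZ_2$ acts by the hyperelliptic involution on a curve $C$ of genus 2 and freely on a curve $C'$ of genus 3.

If $D_3=0$, then $(\alpha_i)=(f-2g,\ g-2f,\ f+g)$, and $X$ is a product of two curves of genus 2.
\end{Example}

\section{Quadruple covers and nets of conics}\label{nets}

In this section $p$ is arbitrary unless stated otherwise.

\begin{Notation}\label{not}
Assume that $|2K_S|$ is free and defines a map of degree $n\geq3$. Let $X$ be the canonical model, $\Sigma$ the normalization of the image, $\phi:X\to\Sigma$ the induced finite map, and $H$ the hyperplane class on $\Sigma$. Thus
$$2K_X\equiv\phi^*H,\qquad H^2=4d/n,\qquad H^0(X,2K_X)=H^0(\Sigma,H).$$
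Let $Y$ be the minimal resolution of $\Sigma$ and $U$ the smooth locus of $\Sigma$. Over $U$ the map $\phi$ is flat, and we use $\omega$, $\tr$ and $E$ as in Proposition \ref{CE}. Put $M=H-2K_\Sigma$ and fix an isomorphism $\omega^2\cong\phi^*\OO(M)$.
\end{Notation}

A general $C\in|H|$ is an integral curve in $U$ with $h^0(C,H)\geq h^0(2K_S)-1\geq d$. Since $4d/n<2d-2$, Clifford's theorem shows that $H|_C$ is non-special. Therefore
\begin{equation}\label{genus}
0\leq p_a(C)\leq\frac{4d}{n}+2-h^0(2K_S)\leq\frac{4d}{n}+1-d .
\end{equation}

\begin{Proposition}\label{four}
If $p\neq2$, then $n=4$.
\end{Proposition}

The proof is given in Section \ref{odd}. For the rest of this section we assume $n=4$.

\begin{Proposition}\label{image}
One of the following holds.
\begin{enumerate}
\item[a)] $\Sigma$ is a del Pezzo surface of degree $d$, $H\equiv-K_\Sigma$, $\chi(\OO_S)=1$ and $h^1(2K_S)=0$.
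\item[b)] $Y$ is a $\PP^1$-bundle over $\PP^1$ with fiber $f$ and $Hf=1$. The map $S\to\Sigma$ lifts to $Y$, and $S\to\PP^1$ is a fibration of genus 2.
\end{enumerate}
\end{Proposition}
\begin{proof}
By \eqref{genus} we have $p_a(C)\leq1$, so Lemma \ref{adj} applies to $(Y,H)$. The plane is excluded by $H^2=d\geq5$. If $H\equiv-K_Y$, then $p_a(C)=1$, and a) follows from \eqref{genus} and \eqref{P2}.

Otherwise $Y$ is a $\PP^1$-bundle over a curve $B$ of genus at most 1. Let $F$ be the strict transform on $S$ of a general fiber. Then $K_SF=2$ and $0\leq F^2\leq4/d$, so $F^2=0$. Hence $S\to B$ is a morphism and $S\to\Sigma$ lifts to $Y$. A fiber of the Stein factorization has positive even canonical degree, so $S\to B$ is itself a fibration, of genus 2.

If $B$ were elliptic, $S\to Y$ would factor through $X$. Then $Y=\Sigma$, so $H$ would be ample on $Y$ and $h^0(H)=H^2=d$. This contradicts \eqref{P2}.
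\end{proof}

In case b) we replace $\Sigma$ by $Y$, and $X$ by the Stein factorization of $S\to Y$. Then $X$ still has rational double points, the formulas in Notation \ref{not} remain valid, and
$$K_\Sigma\equiv-2H+(d-2)f,\qquad M\equiv5H-(2d-4)f.$$

In both cases, taking determinants in Proposition \ref{CE} gives $4\det E\equiv4M$. As $\Pic U$ is torsion free,
$$\det E\equiv M.$$
In case b) every fiber $F=\phi^*f$ has $h^0(\OO_F)=1$ and $h^0(\omega_F^2)=3$, as in any relatively minimal fibration of genus 2. So $h^0(E^\vee|_f)=0$ and $h^0(E^\vee(H)|_f)=1$. Since $Mf=5$, we get
\begin{equation}\label{122}
E|_f\cong\OO(1)\oplus\OO(2)\oplus\OO(2)\quad\text{for every fiber }f.
\end{equation}

Now define a subbundle of rank 3 by
$$N=\ker\bigl(S^2E\longrightarrow\phi_*\OO_X(M)/\OO_U(M)=E^\vee(M)\bigr).$$
For $u\in U$, the space $N_u$ contains the pencil of conics cutting out $\phi^{-1}(u)$. It also contains a conic which restricts to 1 on $\phi^{-1}(u)$. So \emph{every $N_u$ is a net of conics without base points}.

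\begin{Proposition}\label{nosquare}
In case a), if no $N_u$ contains a non-zero square, then $E\cong\OO(H)^{\oplus3}$.
\end{Proposition}
\begin{proof}
Here $M=3H$. The bundle $W=E(-H)$ has trivial determinant and carries the symmetric trilinear form $c(x,y,z)=\tr(xyz)$ with values in $\OO_U$. The class of $xy$ modulo $N$ is $c(x,y,\cdot)$. So the hypothesis says that $c(z,z,\cdot)\neq0$ for all non-zero $z\in W_u$. We use the following instance of the Hilbert--Mumford criterion.

$(*)$ \emph{Let $v_1,v_2,v_3$ be a basis of $W_u$ and let $a_1\leq a_2\leq a_3$ be integers with sum zero. If $c(v_i,v_j,v_k)=0$ whenever $a_i+a_j+a_k<0$, then all $a_i=0$.}

Indeed, if $a_1<a_2$, then $c(v_1,v_1,\cdot)=0$. If $a_1=a_2<0$, then $c$ vanishes on $\langle v_1,v_2\rangle$. A non-zero $z$ in this plane with $c(z,z,v_3)=0$ then has $c(z,z,\cdot)=0$.

Take the fibration of Lemma \ref{dP} iii), and let $u_0\in U$ be the image of the exceptional section. Applying $(*)$ to a splitting $\bigoplus\OO(-a_i)$ shows that $W$ is trivial on the general fiber, hence on the generic fiber. Evaluation along the section gives a rational isomorphism $\theta:W_{u_0}\otimes\OO_U\dashrightarrow W$ which preserves $c$ and the determinant.

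Let $\Gamma\subset U$ be an irreducible curve with local equation $t$. At its generic point choose a basis $v_i$ of $W$ such that the $t^{a_i}v_i$ form a basis of $\theta(W_{u_0}\otimes\OO_U)$. Then $\sum a_i=0$. The form $c$ is regular on both lattices, so $c(v_i,v_j,v_k)$ vanishes on $\Gamma$ whenever $a_i+a_j+a_k<0$. By $(*)$ all $a_i=0$. Thus $\theta$ is an isomorphism in codimension one, hence on $U$.
\end{proof}

\begin{Proposition}\label{split}
Let $p\neq2$. In either case a) or b), suppose that some $N_u$ contains a non-zero square. Then $E=\bigoplus_{i=1}^3\OO(L_i)$, and the corresponding sections $x_i\in H^0(\omega(-\phi^*L_i))$ satisfy
$$x_i^2=b_ix_jx_k+s_i\qquad(\{i,j,k\}=\{1,2,3\})$$
with $b_i\in H^0(M-3L_i)$ and $s_i\in H^0(M-2L_i)$.
\end{Proposition}
\begin{proof}
Squaring modulo $N$ is a quadratic map $E\to E^\vee(M)$. Its resultant is a section of $4\det(E^\vee(M))-8\det E\equiv0$, so it is constant. Hence every $N_u$ contains a non-zero square.

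Let $Z$ be the scheme of lines $\Bbbk z\subset E_u$ with $z^2\in N_u$. It is proper and surjective over $U$. A non-zero tangent vector to a fiber of $Z\to U$ is given by some $w\notin\Bbbk z$ with $2zw\in N_u$. This is impossible, since $z^2$, $zw$ and any third conic have a common zero. So $Z$ is finite and unramified over the normal variety $U$. A dominant component is therefore \'etale, and so it is a section, by Lemma \ref{dP} iii) or because $U$ is a smooth projective rational surface. We obtain a line subbundle $\OO(L_3)\subset E$ whose square lies in $N$.

Modulo $\OO(L_3)$, the net $N_u$ gives a pencil of binary quadrics without base points. Such a pencil contains exactly two squares up to scalars. They form an \'etale double cover of $U$, which again splits. So $E/\OO(L_3)$ is a sum of two line bundles, and $N$ is locally spanned by
$$z^2,\qquad x^2+\lambda xz+\mu yz,\qquad y^2+\lambda'yz+\mu'xz .$$
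Here $z$ generates $\OO(L_3)$, and $x,y$ lift generators of the two summands. Completing the squares, we find unique lifts with $\lambda=\lambda'=0$. By uniqueness they glue, and they give the splitting and the relations.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{main}

The five families have bicanonical degree 4 by Section \ref{examples}. Conversely, let $S$ be as in the theorem with $n>2$. By Propositions \ref{free} and \ref{four} we are in the situation of Section \ref{nets} with $n=4$. Since $p\neq2$, we have $\phi_*\OO_X=\OO_\Sigma\oplus E^\vee$, and therefore
\begin{equation}\label{van}
H^0(E^\vee(H))=0.
\end{equation}
We divide the proof into six steps.

Step 1: \emph{Case b) of Proposition \ref{image} does not occur.}

By \eqref{122}, on a fiber $f$ the map from $S^2(\OO(2)^{\oplus2})=\OO(4)^{\oplus3}$ to $E^\vee(M)|_f=\OO(4)\oplus\OO(3)^{\oplus2}$ has rank at most 1. So $N_u$ contains a pencil of binary quadrics, hence a square, and Proposition \ref{split} applies. One summand has $L_if=1$. Write $L_i\equiv H+mf$; then $m\geq1$ by \eqref{van}.

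Let $C_0$ be a section of $\Sigma\to\PP^1$ with $C_0^2\leq0$, and write $H\equiv C_0+bf$. Then $C_0^2=d-2b$, so $b\geq3$. We compute
$$(M-2L_i-C_0)C_0=4-2m-b<0,\qquad(M-3L_i-C_0)C_0=4-3m-d<0.$$
Hence $s_i$ and $b_i$ both vanish on $2C_0$, and $x_i^2$ vanishes on $2\phi^*C_0$. As $X$ is normal, $x_i$ vanishes on $\phi^*C_0$. This is impossible, because $\OO(L_i)$ is a subbundle of $\phi_*\omega$.

Step 2: \emph{$\phi$ is a bidouble cover.}

Now $\Sigma$ is a del Pezzo surface. By \eqref{van} and Proposition \ref{nosquare}, some $N_u$ contains a square, so Proposition \ref{split} applies. Put $\alpha_i=L_i-H$; then $\sum\alpha_i\equiv0$. We have
$$\phi_*\OO_X(2K_X)=\OO_\Sigma(H)\oplus\bigoplus\OO_\Sigma(-\alpha_i),$$
so each $\OO_\Sigma(-\alpha_i)$ is acyclic. By Lemma \ref{dP} i), the class $M-3L_i=-3\alpha_i$ is not effective. Hence $b_i=0$ and $x_i^2=s_i$.

The net $N$ is thus spanned by the $x_i^2$. So $1,x_2x_3,x_3x_1,x_1x_2$ are a local basis of $\phi_*\OO_X$ on $U$, and $\phi$ is the bidouble cover with branch divisors
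$$D_i=\operatorname{div}(s_i)\equiv H-2\alpha_i .$$
Since $X$ is normal, $D=\sum D_i$ is reduced. Since $E$ generates $\omega$, the three $D_i$ have no common point in $U$. Reducedness implies, for every irreducible curve $e$:
\begin{equation}\label{red}
\text{if }D_ie<0,\text{ then }e\subset D_i\text{ and }e^2\leq D_ie .
\end{equation}

Step 3: \emph{If all $\deg\alpha_i=0$, then $S$ is a Burniat surface.}

By Lemma \ref{dP} ii), on the blow-up of degree 5 each $\alpha_i$ has the form $f_a-f_b$ with $a\neq b$. Their sum is zero. So after renumbering, the indices $1,2,3$ lie in distinct blocks and $\alpha_i=f_{i+1}-f_{i+2}$, with $i$ read modulo 3.

Let $d=5$. Suppose that $\{j\}$ is a block, with $j\in\{1,2,3\}$, and let $a$ be a block containing neither $j$ nor $j+1$. By \eqref{int} we have $D_{j-1}e_{ja}=-1$ and $e_{ja}^2=-1/n_a$. So $n_a=1$ by \eqref{red}. Among three distinct blocks at least one is a singleton, say $\{j\}$. Applying the argument to $j$ and then to $j-1$ shows that all blocks are singletons. Thus $\Sigma$ is smooth.

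By \eqref{red}, $D_i$ contains $e_{i+1,i}+e_{i+1,4}+e_{i+1,5}$, and the rest is a member of $|f_{i+2}|$. So $D$ contains all the lines $e_{jk}\neq e_{45}$. The three residual curves are therefore irreducible, and we obtain Example \ref{burniat}.

Let $d>5$. Each exceptional curve of the blow-up is some $e_{jk}$ orthogonal to all the $\alpha_i$. By \eqref{int}, neither $j$ nor $k$ lies in the block of 1, 2 or 3. Hence $d=6$, the exceptional curve is $e_{45}$, and $\{1\},\{2\},\{3\}$ are blocks. The line $e_{24}$ is disjoint from $e_{45}$, and $D_1e_{24}=-1$. If $\{4,5\}$ were a block, then $e_{24}^2=-\frac12$, contrary to \eqref{red}. So $\Sigma$ is smooth. Now $D_i$ contains $e_{i+1,4}+e_{i+1,5}$, and the rest consists of two members of $|f_{i+2}|$. They are irreducible because $D$ already contains all six lines. This is again Example \ref{burniat}.

Step 4: \emph{If $\deg\alpha_1=-m<0$, then $(d,m)=(5,1)$ or $(8,2)$, and $D_2+D_3$ consists of $2m+2$ fibers of a conic bundle $\Sigma\to\PP^1$.}

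We use an irregular double cover, in the spirit of \cite{MP1}. Let $\psi:Z\to\Sigma$ be the intermediate cover with $\psi_*\OO_Z=\OO_\Sigma\oplus\OO_\Sigma(-L_1)$, branched over $D_2+D_3$. It is a quotient of $X$ by an involution, so it has rational singularities. Restricting $\OO_\Sigma(-\alpha_1)$ to an elliptic curve in $|H|$ gives $\chi(-L_1)=-m$. Also $h^0(-L_1)=0$ and $h^2(-L_1)=h^0(\alpha_1)=0$. Hence $h^1(\OO_Z)=m$.

Since $K_Z=\psi^*\alpha_1$ is negative on $\psi^*H$, a resolution of $Z$ is ruled over a curve $B$ of genus $m$. The exceptional curves are rational, so $Z\to B$ is a morphism. As $\Sigma$ is rational, the covering involution acts on $B$ with quotient $\PP^1$. We obtain a morphism $\Sigma\to\PP^1$, and $Z$ is the normalization of $\Sigma\times_{\PP^1}B$. A general fiber $f$ is a smooth rational curve in $U$, so $\deg f=2$.

Each fiber is reduced or is a double line. Suppose that $\nu$ of the fibers over the $2m+2$ branch points of $B\to\PP^1$ are double. Then $D_2+D_3\equiv2L_1$ is the sum of the other ones, and taking degrees gives
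$$d=3m+2-\nu.$$
A double fiber has at least three components on $Y$, so $2\nu\leq8-d$. If $m=1$, then $d\geq5$ gives $d=5$ and $\nu=0$. If $m\geq2$, then $\nu\geq8-d\geq2\nu$, so $\nu=0$, $d=8$ and $m=2$.

Step 5: \emph{If $(d,m)=(5,1)$, then $S$ is as in Example \ref{catanese}.}

We may assume $f=f_5$. Since $f^2=0$ on $\Sigma$, the set $\{5\}$ is a block. We have $D_1\equiv3H-4f_5$. For every other block $a$ we get $D_1e_{a5}=-1$ and $e_{a5}^2=-1/n_a$. By \eqref{red}, $\Sigma$ is smooth and $D_1=\sum_je_{j5}+t$ with $t\in|H-f_5|$. The curve $t$ is the pull-back of a line under the contraction of the four $e_{j5}$. It is irreducible because $D_1$ is reduced.

The divisors $D_2$ and $D_3$ are congruent to $H$ modulo 2, so they have odd degree on every line. Hence each of them contains exactly one component of each of the three reducible fibers $e_{12}+e_{34}$, $e_{13}+e_{24}$, $e_{14}+e_{23}$. We may assume that the fourth fiber lies in $D_2$. Up to renumbering, $D_3$ is $e_{12}+e_{13}+e_{23}$ or $e_{14}+e_{24}+e_{34}$. The second has degree 0 on $e_{45}$, so the first holds.

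Step 6: \emph{If $(d,m)=(8,2)$, then $S$ is as in Example \ref{product}.}

Now $Y$ is a $\PP^1$-bundle, and $Y\to\Sigma$ contracts no horizontal curve. So $\Sigma$ is $\mathbb{F}_1$ or $\PP^1\times\PP^1$, and $D_1\equiv3H-6f$. On $\mathbb{F}_1$ this class has degree $-3$ on the $(-1)$-curve, contrary to \eqref{red}. So $\Sigma=\PP^1\times\PP^1$ and $D_1\equiv6g$. The classes of $D_2$ and $D_3$ are divisible by 2, so the six fibers are divided as $4+2$ or $6+0$.

Since $\sum\deg\alpha_i=0$, Steps 3--6 cover all cases up to renumbering. \qed

\section{Proof of Proposition \ref{four}}\label{odd}

We keep Notation \ref{not} and assume $p\neq2$.

\begin{Lemma}
The degree $n$ is not 3.
\end{Lemma}
\begin{proof}
Suppose $n=3$. The class $\phi_*K_X$ is Cartier, being a norm, and $2\phi_*K_X\equiv3H$. So $A=\phi_*K_X-H$ is Cartier, $2A\equiv H$, and $a=A^2=d/3\geq2$. By \eqref{genus} we have $p_a(C)\leq a+1$, that is, $(K_Y+A)A\leq0$. We apply Lemma \ref{adj}.

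If $Y=\PP^2$, then $A$ is a conic. The pull-back of a line has canonical degree 6 and square 3, contrary to parity. If $Y$ is a $\PP^1$-bundle over $B$, the strict transform $F$ of a general fiber has $K_SF=3$, so $F^2\neq0$. Then $S\dashrightarrow B$ is not a morphism, so $B=\PP^1$ and $Y\neq\Sigma$. Thus $\Sigma$ is either a cone over a rational normal curve of degree $a$, or a del Pezzo surface with $A\equiv-K_\Sigma$. In both cases $M$ is ample and $H^1(\Sigma,H)=0$.

From $S^2E\cong\phi_*\OO_X(M)$ we get $4\det E\equiv3M$. The unit of $\phi_*\OO_X$ gives a nowhere vanishing section of $S^2E(-M)$. Its discriminant is a section of $2\det E-2M$, which is numerically $-M/2$, so it vanishes. Hence there is a line subbundle $\OO(G)\subset E$ with $2G\equiv M$, whose local generators have invertible squares. It follows that $K_X\equiv\phi^*(K_\Sigma+G)$. Now $2(K_\Sigma+G)\equiv H$ and $3(K_\Sigma+G)\equiv\phi_*K_X$, so
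$$K_X\equiv\phi^*A.$$
With $L=\det E-G$ we have $4L\equiv M$ and an exact sequence on $U$
$$0\to\OO(-L)\to E^\vee\to\OO(-G)\to0.$$

We claim that $h^0(H-L)\geq a$. On the cone, $\Cl\Sigma$ is freely generated by a ruling $f$, with $A\equiv af$ and $M\equiv(4a+4)f$. So $H-L\equiv(a-1)f$, and the claim holds.

On the del Pezzo surface, $H-L$ is $A$ plus a torsion class. Lift this class to $\tau\in\Pic Y$. It lies in the rational span of the $(-2)$-curves, whose number is $r\leq9-a\leq7$. Subtracting integral multiples of these curves, one at a time, we make all Gram--Schmidt coordinates of $\tau$ at most $\frac12$ in absolute value. Then $-\tau^2\leq r/2$. As $\tau^2$ is even, $\tau^2\geq-2$, and Riemann--Roch gives $h^0(A+\tau)\geq1+a+\tau^2/2\geq a$.

Let $Q=\phi_*\OO_X/\OO_\Sigma$. This sheaf is torsion free with reflexive hull $E^\vee$. We have $H^0(Q(H))=0$ and $h^0(E^\vee(H))\geq2$, so $E^\vee/Q$ has length at least 2. On the other hand $H^0(E^\vee(-A))=0$ and $H^1(X,-K_X)=0$. These give injections
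$$H^0(E^\vee/Q)\hookrightarrow H^1(Q(-A))\hookrightarrow H^2(\OO_\Sigma(-A)).$$
The last space has dimension $h^0(K_\Sigma+A)\leq1$, a contradiction.
\end{proof}

\begin{Lemma}
The degree $n$ is at most 4.
\end{Lemma}
\begin{proof}
If $n\geq5$, then \eqref{genus} gives $n=d=5$, $p_a(C)=0$ and $h^0(2K_S)=6$. In particular $\chi(\OO_S)=1$. In Lemma \ref{adj} a $\PP^1$-bundle would give $2K_SF=5$. So $\Sigma=\PP^2$, $H=\OO(2)$, $M=\OO(8)$, and $E^\vee(2)$ is acyclic of rank 4. Pushing forward by $\phi$, which has odd degree, we see:

$(**)$ \emph{If $R$ is an effective divisor on $X$ and $2R$ is the pull-back of a plane curve, then so is $R$.}

Consider the form $c(x,y,z)=\tr(xyz)$ on $E$, with values in $\OO(8)$. For a line $l$, it vanishes on any subbundle of $E|_l$ whose summands have degree at least 3. Fix a general point $u\in\PP^2$.

\begin{Claim}
The cubic form $c(x,x,x)$ on $E_u$ vanishes on an irreducible quadric surface.
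\end{Claim}

Suppose first that $p_g=0$. Then $E^\vee$ is acyclic too, and Beilinson's spectral sequence gives $E^\vee(2)\cong\Omega^1(1)^{\oplus2}$. So $E\cong T_{\PP^2}(1)\otimes\Bbbk^2$. For each line $l$ through $u$, the form $c$ vanishes on $T_l(1)\otimes\Bbbk^2$. Hence the cubic vanishes on all decomposable tensors.

Suppose now that $p_g>0$. By $(**)$ we have $K_X\equiv\phi^*\OO(1)$. So $\omega(-4)$ has a generator $z$ with $z^2=1$, and $\tr z\in H^0(\OO(-4))=0$. The pairing $\tr(zxy)$ on $\phi_*\omega$ is perfect, and $z^\perp=E$. Thus $G=(E/\OO(4)z)(-2)$ is an orthogonal bundle of rank 3. It is acyclic, by the sequence $0\to G\to E^\vee(2)\to\OO(-2)\to0$.

Since $\PP^2$ has trivial Brauer group, $G$ is the bundle of traceless endomorphisms of a rank two bundle. For the latter, $\chi(G)=0$ gives $4c_2-c_1^2=3$, so $c_1$ is odd. On a general line, therefore, $G|_l=\OO(j)\oplus\OO\oplus\OO(-j)$ with $j>0$, and $\OO(j)$ is isotropic. The resulting isotropic line in $G_u$ varies with $l\ni u$. Otherwise these lines would span a rank one subsheaf of $G$ of positive degree, and $G$ would have a section. The preimage of $\OO(j)$ in $E|_l$ is an extension of $\OO(j+2)$ by $\OO(4)$, so $c$ vanishes on it. Hence the cubic vanishes on the cone over the isotropic conic. This proves the claim.

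Let $p\neq3$. The singular points of the cubic are given by the $x\in E_u$ with $x^2\in\Bbbk\cdot1$ in the algebra of $\phi^{-1}(u)$. This algebra is $\Bbbk^5$, or $\Bbbk[\epsilon]/(\epsilon^5)$ if $\phi$ is inseparable. The equation $x^2=1$ has finitely many solutions. The equation $x^2=0$ has non-zero solutions only in the second case. There they form the plane $\epsilon^3\omega$, on which $\tr$ is non-zero, so they give one point. Thus the cubic has finitely many singular points. But a cubic form divisible by a quadric is singular along a curve.

Let $p=3$. Then $\phi$ is separable. Let $r\in H^0(\omega)$ be the section given by the trace of $\phi_*\OO_X$, so that $\tr r=5\neq0$. Let $x_i$ and $\lambda_i$ be the values of $x/r$ and $r^2$ at the five points over $u$. Then
$$E_u=\Bigl\{\sum x_i=0\Bigr\},\qquad c(x,x,x)=\sum\lambda_ix_i^3=\Bigl(\sum\lambda_i^{1/3}x_i\Bigr)^3 .$$
By the claim this cube vanishes on all of $E_u$, so the $\lambda_i$ are equal. Hence $r^2$ is a pull-back. By $(**)$, $r$ is the product of a quartic form and a section $z$ of $\omega(-4)$. Since $\tr z=0$, we get $\tr r=0$, a contradiction.
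\end{proof}

The two lemmas prove Proposition \ref{four}.

\section{The case when the characteristic is 2}\label{two}

\subsection{Surfaces with $p_g=0$}

We prove Theorem \ref{B} i). Suppose that $p=2$, $n=4$ and $p_g=0$. Then $q=0$, since $\chi(\OO_S)\geq1$. We use the notation of Section \ref{nets}, and put $W=E(K_\Sigma)\subset\phi_*\OO_X(K_X)$ and $V=E^\vee(H)$. Squaring modulo $\OO(H)$ is a linear map on $U$,
$$\beta:\Fr^*W\to V .$$
It is non-zero. Otherwise the ratios of local sections of $E$, which generate $\Bbbk(X)$ over $\Bbbk(\Sigma)$, would have their squares in $\Bbbk(\Sigma)$. Then $\Bbbk(X)=\Bbbk(\Sigma)^{1/2}$ would be a rational function field. We treat the two cases of Proposition \ref{image} separately.

Case a): \emph{$\Sigma$ is a del Pezzo surface.}

Let $Q=\phi_*\OO_X/\OO_\Sigma$. Both $Q$ and $Q(H)$ are acyclic, so $V|_C$ is acyclic for a general elliptic curve $C\in|H|$. By descending induction $H^1(Q(jH))=0$ for all $j\leq1$. Hence $Q$ is reflexive and $V=Q(H)$. By duality $W=V^\vee$ and $W|_C$ are acyclic as well.

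Acyclic bundles on $C$ are iterated extensions of line bundles of degree 0. So $V$, $W$ and $\Fr^*W$ are semistable of degree 0. In particular the kernel and image of $\beta$ have degree 0, and the image is saturated outside a finite set.

\begin{Claim}\label{prim}
If $\OO(\gamma)$ is a subsheaf of degree 0 of $V$ or of $W$, then $\gamma\notin2\Cl\Sigma$. In particular $3\gamma\not\equiv0$.
\end{Claim}
\begin{proof}
The quotient is torsion free by semistability, and its restriction to $C$ is acyclic. So it has no sections, and $H^1(\OO(\gamma))=0$. Also $H^0(\OO(\gamma))=0$ and $h^2(\OO(\gamma))=h^0(-\gamma-H)=0$. Now apply Lemma \ref{dP}.
\end{proof}

If $\beta$ has rank 3, it is an isomorphism on $U$, so no $N_u$ contains a non-zero square. By Proposition \ref{nosquare}, $V$ is trivial, but $V$ is acyclic.

If $\beta$ has rank 2, let $\OO(\gamma)$ be its kernel. The cokernel also has class $\gamma$, so $\OO(-\gamma)\subset W$ and $\OO(-2\gamma)\subset\Fr^*W$. As $3\gamma\not\equiv0$, this subsheaf is not in the kernel. So it embeds in $V$, contrary to Claim \ref{prim}.

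If $\beta$ has rank 1, let $\OO(\gamma)\subset V$ be the saturation of its image. Let $G$ be the kernel of the dual map $W\to\OO(-\gamma)$, so that $\det G\equiv\gamma$. Since $3\gamma\not\equiv0$, the map $\beta$ does not factor through $\Fr^*(W/G)$. Hence $\Fr^*G\to\OO(\gamma)$ is surjective outside a finite set, and its kernel is isomorphic to $\OO(\gamma)$. The second fundamental form of this kernel, for the canonical connection on $\Fr^*G$, lies in $H^0(U,\Omega^1)=0$. By Cartier descent the kernel is a Frobenius pull-back. So $\gamma\in2\Cl\Sigma$, contrary to Claim \ref{prim}.

Case b): \emph{$\Sigma$ is a $\PP^1$-bundle over $\PP^1$.}

The bundle $W$ is acyclic by duality, and it restricts to $\OO^{\oplus2}\oplus\OO(-1)$ on every fiber by \eqref{122}. So its direct image on $\PP^1$ is $\OO(-1)^{\oplus2}$. With $\Lambda=df-H$ we get exact sequences
\begin{gather*}
0\to\OO(-f)^{\oplus2}\to W\to\OO(\Lambda)\to0,\\
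0\to\OO(-2f)\to V\to\OO(\Lambda-f)^{\oplus2}\to0 .
\end{gather*}
The class $\Lambda+f$ is negative on $f$, and $-\Lambda-f$ is negative on $H$, so neither is effective. Hence $\beta$ takes values in $\OO(-2f)$, and it is a section of $\Fr^*(W^\vee(-f))$.

This bundle is an extension of $\OO^{\oplus2}$ by $\OO(-2\Lambda-2f)$, and $\Omega^1_\Sigma$ is an extension of $\OO(df-2H)$ by $\OO(-2f)$. So their tensor product has no sections. Thus $\beta$ is horizontal, and $\beta=\Fr^*\lambda$ for a non-zero $\lambda:W\to\OO(-f)$. The map $\lambda$ is non-zero on $\OO(-f)^{\oplus2}$. Its kernel is therefore a subbundle
$$0\to\OO(-f)\to W'\to\OO(\Lambda)\to0$$
whose local sections have their squares in $\OO(H)$.

Take a local basis $x,w$ of $W'$ with $x\in\OO(-f)$, and put $s_0=x^2$, $s_1=w^2$. The $s_0$ define a divisor $D\in|H+2f|$. It is reduced, because $X$ is normal and $W'$ is a subbundle of $\phi_*\OO_X(K_X)$. So $D$ consists of a section and $\nu\geq0$ distinct fibers. The functions $s_0,s_1$ have no common factor $t$. Otherwise $xw$ would be divisible by $t$, and along $t=0$ the net would be $\langle x^2,xw,w^2\rangle$, which has a base point.

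A change of basis multiplies $s_1/s_0$ by a square and adds a square. Hence the forms $s_0\,\mathrm{d}(s_1/s_0)$ glue to a section
$$\theta\in H^0\bigl(\Omega^1_\Sigma(\log D)\otimes\OO(P)\bigr),\qquad P=H-2\Lambda=3H-2df .$$
It does not vanish along a component of $D$, where its residue is $s_1$. Suppose it vanishes along another curve $t=0$. Expand $s_1/s_0$ over the squares in the basis $1,t,y,ty$, where $t,y$ are local coordinates. We find that $s_1/s_0$ is congruent to a square $h^2$ modulo $t^2$, at the generic point of the curve. Then $w+hx$ is divisible by $t$, which is impossible.

So $\theta$ has isolated zeros, and the second Chern class of the bundle is non-negative. But this class equals
$$c_2(\Omega^1_\Sigma(\log D))+(K_\Sigma+D)P+P^2=(2-\nu)+2d-3d<0 .$$
This proves Theorem \ref{B} i).

\subsection{An example with singular bicanonical image}

We prove Theorem \ref{B} ii). The construction is modelled on Inoue's description of complex Burniat surfaces (see \cite{In}, \cite{BC}). Indices are read modulo 3.

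Choose distinct $a_1,a_2,a_3\in\Bbbk^*$ with $a_1+a_2+a_3\neq0$. Let $C_i\subset\PP^1\times\PP^1$ be the elliptic curve
$$(x_i^2+x_i)(y_i^2+y_i)=a_i,$$
and put $u_i=x_i^2+x_i$. The map $x_i$ is branched only over 0 and 1, and $du_i/u_i$ is a nowhere vanishing form on $C_i$. The involution $(x_i,y_i)\mapsto(x_i+1,y_i+1)$ has no fixed points.

Let $\Sigma_0\subset(\PP^1)^3$ be the closure of $u_1+u_2+u_3=0$. It is a sextic del Pezzo surface with $H_0=\OO(1,1,1)$ and one node, at $(\infty,\infty,\infty)$. Its only lines are $\Lambda_j=\{u_{j+1}=u_{j+2}=\infty\}$. Let $\Sigma$ be its blow-up at the origin $O$, with exceptional curve $e$. This is a quintic del Pezzo surface with one node, and $H=H_0-e$.

Let $T\subset C_1\times C_2\times C_3$ be the closure of $x_1+x_2+x_3=0$. It is finite of degree 32 over $\Sigma_0$. Away from the fiber over $O$ it is smooth except for eight nodes. The involutions
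$$g_i:(x_i,x_{i+1},y_{i+1})\mapsto(x_i+1,x_{i+1}+1,y_{i+1}+1)$$
generate a group $\Gamma\cong\ZZ_2^3$ acting on $T$. Every element other than $1$ and $g_1g_2g_3$ acts freely on one factor, and $g_1g_2g_3$ has fixed points only over $O$. The field $\Bbbk(T)^\Gamma$ is the $\ZZ_2^2$-extension of $\Bbbk(\Sigma)$ generated by $w_i=x_i+y_i+y_{i+1}$, where
$$w_i^2+w_i=u_i+\frac{a_i}{u_i}+\frac{a_{i+1}}{u_{i+1}},\qquad w_1+w_2+w_3=0 .$$
Let $\phi:X\to\Sigma$ be the normalization in this field. Over $\Sigma\setminus e$ it is a free quotient of $T$, with one node.

\begin{Claim}
$X$ is smooth over $e$, $2K_X\equiv\phi^*H$, and $p_g(X)\geq2$.
\end{Claim}
\begin{proof}
Near a point of $e=\{t=0\}$ write $u_i=t\,l_i(s)$. \'Etale locally we may drop the terms $u_i$, and the equations become $w_i^2+w_i=\rho_i/t$ with $\rho_i=a_i/l_i+a_{i+1}/l_{i+1}$. The $\rho_i$ have only simple zeros and poles. By the choice of the $a_i$, at each point of $e$ one of them is a unit, say $\rho_2$.

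Put $v=1/w_2$. Then $t=\rho_2v^2/(1+v)$, so the first double cover is smooth with coordinates $s,v$. Put $\rho=\rho_1/\rho_2$, so that $\rho+1=\rho_3/\rho_2$. If $\rho$ is regular, then with $w=vw_1$ the second cover is
$$w^2+vw=\rho\,(1+v).$$
A singular point on $v=0$ would satisfy $w=\rho$, $w^2=\rho$ and $\rho'=0$. So $\rho$ or $\rho+1$ would have a double zero, which is impossible. If $\rho$ has a pole, take $1/\rho$ as the coordinate $s$ and put $w'=sw$. The equation becomes $w'^2+svw'=s(1+v)$, which is smooth at the point in question.

Thus $X$ is smooth over $e$, and $\phi^*e=2\Theta$ with $\Theta=\{v=0\}$ purely inseparable over $e$. The two covers contribute the factors $v^2$ and $v$ to $dt\wedge ds$. So this form has order 3 along $\Theta$.

Let $\eta=du_1\wedge du_2/(u_1u_2u_3)$. Along $\Theta$ it has order $3-4=-1$. On $T$ it is the residue of $\bigwedge_i(du_i/u_i)$ divided by $x_1+x_2+x_3$. So its divisor on $T$ is the sum of the polar divisors of the $x_i$, and twice this sum is the pull-back of a member of $|H_0|$. Hence $2K_X\equiv\phi^*(H_0-e)$. The forms $u_1\eta$ and $u_2\eta$ are regular on $T$ and along $\Theta$, so $p_g\geq2$.
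\end{proof}

So $X$ is the canonical model of a minimal surface with $K^2=5$. It remains to show that $\phi$ is the bicanonical map, that is, that the Galois group acts trivially on $H^0(X,\phi^*H)$.

Let $\gamma_j$ be the involution fixing $w_j$. The action is unipotent. If it is not trivial, there is a section $\sigma$ such that the $h_j=\gamma_j\sigma-\sigma$ are invariant and not all zero. Then $h_j\in H^0(\Sigma,H)$ and $h_1+h_2+h_3=0$. The involution $\gamma_j$ fixes pointwise the preimages of $e$, of $\{u_{j+2}=0\}$ and of $\Lambda_j$. So $h_j$ vanishes on these three curves.

The sections of $H$ vanishing on $e$ are spanned by $u_1u_2$, $u_2u_3$, $u_3u_1$ and $u_1u_2u_3$. The other two conditions force $h_j\in\Bbbk\,u_ju_{j+2}$. These three monomials are linearly independent on $\Sigma$, so all $h_j=0$, a contradiction. This proves Theorem \ref{B} ii).

\begin{thebibliography}{CCM}
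\bibitem[AV]{AV} M. Artin, J.-L. Verdier, Reflexive modules over rational double points, Math. Ann. 270 (1985), 79--82.
\bibitem[BC]{BC} I. Bauer, F. Catanese, Burniat surfaces I: fundamental groups and moduli of primary Burniat surfaces, arXiv:0909.3699.
\bibitem[Bo]{Bo} G. Borrelli, The classification of surfaces of general type with nonbirational bicanonical map, J. Algebraic Geom. 16 (2007), 625--669.
\bibitem[Bu]{Bu} P. Burniat, Sur les surfaces de genre $P_{12}>1$, Ann. Mat. Pura Appl. (4) 71 (1966), 1--24.
\bibitem[CE]{CE} G. Casnati, T. Ekedahl, Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces, J. Algebraic Geom. 5 (1996), 439--460.
\bibitem[Cat]{Cat} F. Catanese, Singular bidouble covers and the construction of interesting algebraic surfaces, Contemp. Math. 241 (1999), 97--120.
\bibitem[CCM]{CCM} F. Catanese, C. Ciliberto, M. Mendes Lopes, On the classification of irregular surfaces of general type with nonbirational bicanonical map, Trans. Amer. Math. Soc. 350 (1998), 275--308.
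\bibitem[CM]{CM} C. Ciliberto, M. Mendes Lopes, On surfaces with $p_g=q=2$ and non-birational bicanonical maps, Adv. Geom. 2 (2002), 281--300.
\bibitem[E]{E} T. Ekedahl, Canonical models of surfaces of general type in positive characteristic, Publ. Math. IH\'ES 67 (1988), 97--144.
\bibitem[GSZ]{GSZ} Y. Gu, X. Sun, M. Zhou, Slope inequalities and a Miyaoka--Yau type inequality, J. Eur. Math. Soc. 25 (2023), 611--632.
\bibitem[In]{In} M. Inoue, Some new surfaces of general type, Tokyo J. Math. 17 (1994), 295--319.
\bibitem[Li]{Li} S. Ling, Algebraic surfaces of general type with $p_g=q=1$ and genus 2 Albanese fibrations, arXiv:1709.03050.
\bibitem[M]{M} M. Mendes Lopes, The degree of the generators of the canonical ring of surfaces of general type with $p_g=0$, Arch. Math. 69 (1997), 435--440.
\bibitem[MP1]{MP1} M. Mendes Lopes, R. Pardini, A connected component of the moduli space of surfaces with $p_g=0$, Topology 40 (2001), 977--991.
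\bibitem[MP2]{MP2} M. Mendes Lopes, R. Pardini, The bicanonical map of surfaces with $p_g=0$ and $K^2\geq7$, Bull. London Math. Soc. 33 (2001) (math.AG/9910074).
\bibitem[MP3]{MP3} M. Mendes Lopes, R. Pardini, A survey on the bicanonical map of surfaces with $p_g=0$ and $K^2\geq2$, in Algebraic Geometry, de Gruyter (2002) (math.AG/0202187).
\bibitem[MP4]{MP4} M. Mendes Lopes, R. Pardini, The degree of the bicanonical map of a surface with $p_g=0$, Proc. Amer. Math. Soc. 135 (2007), 1279--1282.
\bibitem[Re]{Re} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309--316.
\bibitem[SB]{SB} N. I. Shepherd-Barron, Unstable vector bundles and linear systems on surfaces in characteristic $p$, Invent. Math. 106 (1991), 243--262.
\bibitem[Sh]{Sh} Y. Shin, A characterization of Burniat surfaces with $K^2=4$ and of non nodal type, arXiv:1407.5785.
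\bibitem[X1]{X1} G. Xiao, Surfaces fibr\'ees en courbes de genre deux, Lecture Notes in Math. 1137, Springer (1985).
\bibitem[X2]{X2} G. Xiao, Degree of the bicanonical map of a surface of general type, Amer. J. Math. 112 (1990), 713--737.
\bibitem[Z]{Z} L. Zhang, Surfaces with $p_g=0$, $K^2=5$ and bicanonical maps of degree 4, arXiv:1011.1061.
\end{thebibliography}
\end{document}
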